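\documentclass[12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{hypothesis}[subsection]{Hypothesis}
\newtheorem{question}[subsection]{Question}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{subsection}

\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\gothm{\mathfrak{m}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\new}{\mathrm{new}}
\newcommand{\nS}{\mathrm{nS}}
\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
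\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A short proof of the vertex theorem for ghost series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu, Truong, Xiao and Zhao proved that the near-Steinberg ranges of the local ghost series are nested, that the vertices of its Newton polygon are the integers outside these ranges, and that the slopes over the maximal ranges satisfy an integrality condition. We give a short, self-contained proof under the same hypotheses. One inequality for second differences, applied at a weight chosen by an extremal condition, replaces the digit-sum estimates, the bound on old slopes, and the case analysis at the ends of the ranges.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a prime $p\geq 5$. The \emph{ghost series} of Bergdall and Pollack \cite{BP1,BP2} is a power series, built from dimensions of spaces of modular forms, whose Newton polygons are designed to list the $U_p$-slopes in all $p$-adic weights. Liu, Truong, Xiao and Zhao introduced a local version in \cite{LTXZ1}. In \cite{LTXZ2} they proved, under stronger genericity assumptions, that it does compute the slopes. The valuations of its coefficients are easy to write down, and the difficulty lies in passing to their convex hull.

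\begin{question}
Which coefficients of the ghost series give vertices of its Newton polygon?
\end{question}

The main theorem of \cite{LTXZ1} answers this question. To state it we need two definitions from that paper.

\begin{definition}
\label{D:ghost}
Fix integers $1\leq a\leq p-4$ and $0\leq s\leq p-2$. A \emph{weight} will mean an integer $k\geq 2$ with $k\equiv a+2s+2 \pmod{p-1}$. Let $\Gamma=\GL_2(\FF_p)$, let $B$ be its upper triangular subgroup, and let $P$ be the projective envelope of $\Sym^a$ as an $\overline\FF_p[\Gamma]$-module. For a weight $k$, put $V_k=\Sym^{k-2}\otimes\det^{-s}$ and
\[
d_k^\ur=\dim\Hom_\Gamma(P,V_k),\qquad d_k^\Iw=\dim\Hom_B(P,V_k),\qquad d_k^\new=d_k^\Iw-2d_k^\ur .
\]
With $w_k=\exp(p(k-2))-1$, the \emph{ghost series} is $G(w,t)=\sum_{n\geq0}g_n(w)t^n$, where
\[
g_n(w)=\prod_k(w-w_k)^{m_n(k)},\qquad m_n(k)=\max\big\{0,\ \tfrac12d_k^\new-|n-\tfrac12d_k^\Iw|\big\}.
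\]
\end{definition}

This is the series $G^{(\varepsilon)}$ of \cite[Definition~2.25]{LTXZ1}, with $s=s_\varepsilon$. There $d_k^\ur$ and $d_k^\Iw$ are ranks of modules of homomorphisms out of a projective Iwasawa module lifting a twist of $P$. By projectivity these ranks can be computed over the residue field, which gives the dimensions above. The numbers $d_k^\Iw$ and $d_k^\new$ are even and non-negative (Proposition~\ref{P:dim}).

\begin{definition}
\label{D:nS}
For a weight $k$, write $g_{n,\hat k}(w)=g_n(w)/(w-w_k)^{m_n(k)}$ and
\[
\Delta'_{k,\ell}=v_p\big(g_{\frac12d_k^\Iw+\ell,\hat k}(w_k)\big)-\tfrac{k-2}2\,\ell\qquad\big(|\ell|\leq\tfrac12d_k^\new\big).
\]
Let $\ell\mapsto\Delta_{k,\ell}$ be the lower convex hull of $\ell\mapsto\Delta'_{k,\ell}$. For $w_\star\in\gothm_{\CC_p}$, let $L_{w_\star,k}$ be the largest $L\in\{1,\dots,\frac12d_k^\new\}$ such that
\[
v_p(w_\star-w_k)\geq\Delta_{k,L}-\Delta_{k,L-1},
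\]
and let $L_{w_\star,k}=0$ if there is none. The \emph{near-Steinberg range} is the open, possibly empty, interval
\[
\nS_{w_\star,k}=\big(\tfrac12d_k^\Iw-L_{w_\star,k},\ \tfrac12d_k^\Iw+L_{w_\star,k}\big).
\]
\end{definition}

\subsection{Main result}
We give a new proof of the following statement, which is \cite[Theorem~5.19]{LTXZ1}.

\begin{theorem}[Liu--Truong--Xiao--Zhao]
\label{T:main}
Let $w_\star\in\gothm_{\CC_p}$.
\begin{enumerate}
\item If two of the ranges $\nS_{w_\star,k}$ meet, then one contains the other.
\item An integer $n\geq0$ is a vertex of $\NP(G(w_\star,-))$ if and only if it lies in no $\nS_{w_\star,k}$.
\item If $\nS_{w_\star,k}$ is nonempty and maximal under inclusion, then the slope of $\NP(G(w_\star,-))$ over it lies in $\frac a2+\ZZ+\ZZ\gamma$, where
\[
\gamma=\max\big\{v_p(w_\star-w_{k'})\ :\ g_n(w_{k'})=0\text{ for some }n\in\nS_{w_\star,k}\big\}.
\]
When $\gamma=\infty$, the term $\ZZ\gamma$ is omitted.
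\end{enumerate}
\end{theorem}

Here is the idea. Label each weight $k$ by the integer $\frac12d_k^\Iw$, so that weights and coefficients are indexed by the same set. Given an edge of the Newton polygon, choose among the integers in its interior an index $z$ whose weight is closest to $w_\star$. We attach to $z$ a radius $M$, defined without reference to the $\Delta_{k,\ell}$. After an affine function is subtracted, $n\mapsto v_p(g_n(w_\star))$ is symmetric about $z$ up to distance $M$. Beyond that distance it strictly increases as we move away from $z$ along the edge. This forces the edge to join the two outermost minima of the symmetric part, and these are the ends of the near-Steinberg range centred at $z$.

\subsection{Relation with earlier work}
The proof in \cite{LTXZ1} starts from the ranges and verifies convexity at every integer outside them. It rests on:
\begin{itemize}
\item a Gouv\^ea-type bound for old slopes (Proposition~4.28 there);
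\item estimates for $\Delta'_{k,\ell}-\Delta'_{k,\ell-1}$ by sums of base-$p$ digits (5.2--5.4);
\item bounds for the failure of convexity of $\Delta'_{k,\ell}$ (5.6, 5.8, 5.9);
\item a comparison of the sizes of touching ranges, followed by a case analysis at their ends (5.21--5.23).
\end{itemize}
None of these is needed below, and their place is taken by Lemma~\ref{L:outside}. We do not recover these sharper estimates, some of which have other uses in \cite{LTXZ2}.

We assume no result of \cite{LTXZ1}, but we borrow several of its ideas. The second-difference formula is a form of its Lemma~4.19. The pairing of weights in Lemma~\ref{L:pairing} occurs in its \S\,4.22 and in the proof of its Corollary~5.3. The comparison of $w_\star$ with $w_k$ up to an affine function is the idea of its Proposition~5.16. Ghost duality was found numerically by Bergdall and Pollack and proved in \cite[Proposition~4.18(4)]{LTXZ1}; we reprove it without a division into cases. What we add is the radius $M$, the estimate by truncated valuations in Lemma~\ref{L:outside}, and the extremal choice of $z$.

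\begin{remark}
Near-Steinberg ranges are used in \cite{LTXZ2,Ren,Hur,BP3}, which refer to \cite{LTXZ1} for their properties. Wang \cite{Wang} treats non-generic ghost series. The first version of that paper adapts the arguments of \cite[\S\S\,4--5]{LTXZ1}, including the digit sums. The expanded version, of which we have seen only excerpts, passes to classical weights in its vertex criterion by a limiting argument. We use the same device in \S\,\ref{S:remaining}.
\end{remark}

\subsection*{Roadmap of the paper}
Section~\ref{Sec:basic} computes second differences of the valuations of the $g_n$ and deduces ghost duality. Section~\ref{Sec:vertices} proves Theorem~\ref{T:main}. Appendix~\ref{Sec:dim} derives the dimension formulas from standard facts on modular representations of $\GL_2(\FF_p)$.

\subsection*{Notation}
\begin{enumerate}
\item We normalize $v_p(p)=1$ and put $v_p(0)=\infty$. The open unit disk of $\CC_p$ is $\gothm_{\CC_p}$.
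\item $\NP(\sum c_nt^n)$ is the lower convex hull of the points $(n,v_p(c_n))$. An \emph{edge} joins two consecutive vertices. We identify vertices, and interiors of edges, with their projections to the horizontal axis.
\item For a function $F$ on $\ZZ$, we put $\partial^2F(n)=F(n+1)-2F(n)+F(n-1)$. Statements about $F$ on an interval refer to the integers in that interval.
\item The sign function satisfies $\sgn(0)=0$.
\end{enumerate}

\section{Second differences of ghost series}
\label{Sec:basic}

This section has three steps:
\begin{itemize}
\item we index the weights by $\frac12d_k^\Iw$ and list the properties of $d_k^\ur$ that we need;
\item we compute second differences (Lemma~\ref{L:second});
\item we prove ghost duality (Proposition~\ref{P:duality}).
\end{itemize}

\begin{notation}
\label{N:u}
Let $s'\in\{0,\dots,p-2\}$ be the residue of $a+s$ modulo $p-1$. For $j\in\ZZ$, put
\[
k(j)=2+s+s'+(p-1)(j-1),\qquad x_j=w_{k(j)}\in p\ZZ_p .
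\]
The weights are the $k(j)$ with $j\geq1$, and possibly $k(0)$. We have
\begin{equation}
\label{E:distance}
v_p(x_j-x_z)=1+v_p(j-z).
\end{equation}
Define $(\tau_n)_{n\in\ZZ}$ by $\tau_{n+2}=\tau_n+p+1$ and
\[
(\tau_0,\tau_1)=\begin{cases}(s+1,\ s'+3)&\text{if }a+s<p-1,\\ (s'+2,\ s+2)&\text{if }a+s\geq p-1.\end{cases}
\]
The gaps $\tau_n-\tau_{n-1}$ alternate between $a+2$ and $p-1-a$, so the sets $I_n=[\tau_{n-1},\tau_n)\cap\ZZ$ partition $\ZZ$. Put
\[
u(j)=n\ \text{ for }j\in I_n,\qquad u^*(j)=2j-u(j).
\]
The following properties are immediate from the definitions.
\begin{itemize}
\item[(U1)] $u(0)=0$, $u(j+1)-u(j)\in\{0,1\}$, and every $I_n$ has at least $3$ elements.
\item[(U2)] $u(j+p+1)=u(j)+2$.
\item[(U3)] $\tau_{j-1}+\tau_j=k(j)+2j$.
\end{itemize}
By (U1), $u(j)$ lies between $0$ and $j$.
\end{notation}

\begin{proposition}
\label{P:dim}
For a weight $k=k(j)$, we have $d_k^\Iw=2j$ and $d_k^\ur=u(j)$.
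\end{proposition}

These are the formulas of \cite[Corollary~4.4 and Proposition~4.7]{LTXZ1} in our indexing; Appendix~\ref{Sec:dim} contains a proof. In particular $k(0)$, if it is a weight, contributes no zero and has empty range, so we may ignore it.

\begin{notation}
For $n,j\in\ZZ$ and a function $\chi:\ZZ\to\RR$, put
\begin{equation}
\label{E:mu}
\mu_n(j)=\tfrac12|n-u(j)|+\tfrac12|n-u^*(j)|-|n-j|,\qquad F_\chi(n)=\sum_{j\in\ZZ}\mu_n(j)\chi(j).
\end{equation}
As $j$ is the midpoint of $u(j)$ and $u^*(j)$, the integer $\mu_n(j)$ vanishes unless $n$ lies strictly between these two numbers. Hence the sum is finite. For $n\geq0$ we have $\mu_n(j)=m_n(k(j))$ if $j\geq1$, and $\mu_n(j)=0$ if $j\leq0$. Therefore
\[
g_n(w)=\prod_{j\in\ZZ}(w-x_j)^{\mu_n(j)}\qquad(n\geq0).
\]
\end{notation}

\begin{lemma}
\label{L:second}
For every $\chi$ and $n$,
\begin{equation}
\label{E:second}
\partial^2F_\chi(n)=\sum_{j\in I_n}\chi(j)+\sum_{u^*(j)=n}\chi(j)-2\chi(n).
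\end{equation}
In particular, $\deg g_n$ is strictly convex in $n$, and $\deg g_n\geq n(n-1)/2$.
\end{lemma}

\begin{proof}
For $c\in\ZZ$, the second difference of $n\mapsto|n-c|$ is $2$ at $c$ and $0$ elsewhere. This gives \eqref{E:second}. For $\chi=1$ we have $F_\chi(n)=\deg g_n\geq0$ when $n\geq0$, and $\partial^2F_\chi\geq3-2=1$ by (U1).
\end{proof}

The next lemma converts the second sum in \eqref{E:second} into a sum of the first kind.

\begin{lemma}
\label{L:pairing}
Fix $z\in\ZZ$ and put $j'=z-p(j-z)$. Then $j\mapsto j'$ is a bijection $\ZZ\to z+p\ZZ$, and
\[
v_p(j'-z)=1+v_p(j-z),\qquad u(j')-z=z-u^*(j).
\]
In particular it maps $\{j:u^*(j)=z+\ell\}$ onto $I_{z-\ell}\cap(z+p\ZZ)$.
\end{lemma}

\begin{proof}
Since $j'=j+(p+1)(z-j)$, property (U2) gives $u(j')=u(j)+2(z-j)=2z-u^*(j)$. The rest is clear.
\end{proof}

\begin{proposition}[Ghost duality]
\label{P:duality}
For every weight $k$ and $|\ell|\leq\frac12d_k^\new$, we have $\Delta'_{k,\ell}=\Delta'_{k,-\ell}$.
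\end{proposition}

\begin{proof}
Write $k=k(z)$ and $D=\frac12d_k^\new=z-u(z)$. We may assume $D\geq1$. Let $F=F_\chi$, where $\chi(z)=0$ and $\chi(j)=1+v_p(j-z)$ for $j\neq z$. Then $F(n)=v_p(g_{n,\hat k}(w_k))$ for $n\geq0$, and we must show that $F(z+\ell)-F(z-\ell)=(k-2)\ell$ for $0\leq\ell\leq D$.

For $0<|\ell|<D$, the index $j=z$ does not occur in \eqref{E:second} at $n=z+\ell$, and Lemma~\ref{L:pairing} gives
\[
\partial^2F(z+\ell)=\#I_{z+\ell}+\sum_{j\in I_{z+\ell}\cup I_{z-\ell}}v_p(j-z)-2-2v_p(\ell).
\]
This is even in $\ell$, because $\#I_{z+\ell}=\#I_{z-\ell}$ by (U2). So $F(z+\ell)-F(z-\ell)$ is linear on $[0,D]$, and it suffices to treat $\ell=1$.

Put $c(j)=1+\sgn(z-u(j))$. We have $u^*(j)>z$ for $j>z$, and $u(j)<z$ for $j<z$. Hence \eqref{E:mu} and Lemma~\ref{L:pairing} give
\begin{align*}
\mu_{z+1}(j)-\mu_{z-1}(j)&=\sgn(z-u(j))+\sgn(z-u^*(j))-2\sgn(z-j)\\
&=\begin{cases}c(j)&\text{if }j>z,\\-c(j')&\text{if }j<z.\end{cases}
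\end{align*}
As $j$ runs over the integers below $z$, its image $j'$ runs over the elements of $z+p\ZZ$ above $z$. Thus
\begin{align*}
F(z+1)-F(z-1)&=\sum_{j>z}c(j)\big(1+v_p(j-z)\big)-\sum_{j>z}c(j)\,v_p(j-z)\\
&=\#\{j>z:u(j)\leq z\}+\#\{j>z:u(j)\leq z-1\}\\
&=(\tau_z-z-1)+(\tau_{z-1}-z-1),
\end{align*}
which is $k-2$ by (U3).
\end{proof}

\section{Edges and vertices of the Newton polygon}
\label{Sec:vertices}

We first study the valuations $v_p(g_n(w_\star))$ around one index $z$, inside and outside a radius $M$. Proposition~\ref{P:bridge} collects the outcome, and all three parts of Theorem~\ref{T:main} follow from it. Until \S\,\ref{S:remaining} we assume the following.

\begin{hypothesis}
\label{H:general}
We have $v_p(w_\star)\geq1$, and $w_\star\neq x_j$ for all $j\in\ZZ$.
\end{hypothesis}

\begin{notation}
\label{N:local}
Put $\phi(j)=v_p(w_\star-x_j)\in[1,\infty)$, so that $v_p(g_n(w_\star))=F_\phi(n)$ for $n\geq0$. Fix $z\geq1$, and write
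\[
k=k(z),\quad r=\phi(z),\quad D=z-u(z),\quad L=L_{w_\star,k},\quad \nS_z=\nS_{w_\star,k}=(z-L,z+L).
\]
We compare $\phi$ with the function $\psi$ given by $\psi(z)=r$ and $\psi(j)=1+v_p(j-z)$ for $j\neq z$. By \eqref{E:distance} and the ultrametric inequality,
\begin{equation}
\label{E:ultra}
\min\{\phi(j),r\}=\min\{\psi(j),r\}=\min\{1+v_p(j-z),r\}.
\end{equation}
Let $q=p^{\lceil r\rceil-1}$ and $C=z+q\ZZ$. Then $\phi,\psi\geq r$ on $C$, while $\phi=\psi<r$ off $C$. Define
\[
M=\min_{j\in C}|u(j)-z| .
\]
Finally, for $\chi\in\{\phi,\psi\}$ put
\[
\lambda_\chi=\tfrac12\big(F_\chi(z+1)-F_\chi(z-1)\big),\qquad h_\chi(\ell)=F_\chi(z+\ell)-F_\chi(z)-\lambda_\chi\ell .
\]
Thus $h_\chi(0)=0$ and $h_\chi(1)=h_\chi(-1)$.
\end{notation}

\begin{lemma}[Inside the radius]
\label{L:inside}
We have $M\leq D$ and $M<q$. For $j\in C\setminus\{z\}$, the function $n\mapsto\mu_n(j)$ is affine on $[z-M,z+M]$. Consequently $h_\phi=h_\psi$ on $[-M,M]$.
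\end{lemma}

\begin{proof}
Since $z\in C$, we have $M\leq D$. Choose $j_0\in I_z$, and $j\in C$ with $|j-j_0|<q$. Then $M\leq|u(j)-u(j_0)|<q$ by (U1).

Let $j\in C\setminus\{z\}$. Then $j'\in C$, so each of
\[
|u(j)-z|,\qquad |u^*(j)-z|=|u(j')-z|,\qquad |j-z|
\]
is at least $M$. By \eqref{E:mu}, $\mu_n(j)$ is affine for $n\in[z-M,z+M]$. So is $F_\phi-F_\psi$, because $\phi-\psi$ is supported on $C\setminus\{z\}$. If $M\geq1$, its slope is $\lambda_\phi-\lambda_\psi$, and the last assertion follows. If $M=0$, that assertion is trivial.
\end{proof}

The next lemma is the main estimate.

\begin{lemma}[Outside the radius]
\label{L:outside}
Let $\ell>M$ be an integer and $\sigma\in\{\pm1\}$. The inequality
\[
h_\chi(\sigma\ell)-h_\chi(\sigma(\ell-1))\geq\tfrac12
\]
holds for $\chi=\psi$. It also holds for $\chi=\phi$, provided that $\phi(z+\sigma i)\leq r$ for $0<i<\ell$.
\end{lemma}

\begin{proof}
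In both cases $\chi(z+\sigma i)\leq1+v_p(i)$ for $0<i<\ell$; for $\chi=\phi$ this follows from \eqref{E:ultra}. Put
\[
e(j)=\min\{v_p(j-z),\,r-1\}\geq0,\qquad E_i=\sum_{j\in I_{z+i}}e(j).
\]
By \eqref{E:ultra} we have $\chi(j)\geq1+e(j)\geq e(j')$. Use the first bound in the first sum of \eqref{E:second}, and the second bound in the second sum. Since $e$ vanishes off $z+p\ZZ$, Lemma~\ref{L:pairing} and (U1) give
\[
\partial^2h_\chi(i)\geq3+E_i+E_{-i}-2\chi(z+i)\qquad(i\in\ZZ).
\]
As $h_\chi(1)=h_\chi(-1)$, summing these inequalities yields
\begin{align*}
h_\chi(\sigma\ell)-h_\chi(\sigma(\ell-1))&=\tfrac12\,\partial^2h_\chi(0)+\sum_{i=1}^{\ell-1}\partial^2h_\chi(\sigma i)\\
&\geq\frac12+\Big(\sum_{|i|<\ell}E_i-(r-1)\Big)+\Big(\ell-1-2v_p\big((\ell-1)!\big)\Big).
\end{align*}
Because $\ell>M$, some $j\in C$ satisfies $|u(j)-z|<\ell$, and it contributes $e(j)=r-1$ to the sum of the $E_i$. So the first bracket is non-negative. The second is non-negative because $v_p(N!)\leq N/(p-1)$.
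\end{proof}

\begin{corollary}
\label{C:minima}
We have $L\leq M$. The minimum of $h_\phi$ on $[-M,M]$ is attained at both $-L$ and $L$, and at no point outside $[-L,L]$. If $D\geq1$, then $\lambda_\psi=\frac{k-2}2$.
\end{corollary}

\begin{proof}
If $D=0$ then $L=M=0$, so assume $D\geq1$. For $|\ell|\leq D$ the definitions give
\[
F_\psi(z+\ell)=\Delta'_{k,\ell}+\tfrac{k-2}2\,\ell+r(D-|\ell|).
\]
By ghost duality, $\lambda_\psi=\frac{k-2}2$, and $h_\psi(\ell)=\Delta'_{k,\ell}-\Delta'_{k,0}-r|\ell|$ is even on $[-D,D]$.

The convex function $\Delta_{k,\ell}$ is also even, so its slopes to the left of $0$ are at most $0$. By the definition of $L$, its slopes are therefore at most $r$ to the left of $L$, and greater than $r$ to the right of $L$. This says that $L$ is the largest minimizer of $\Delta'_{k,\ell}-r\ell$ on $[-D,D]$. Hence $L$ is the largest minimizer of $h_\psi$ on $[0,D]$. Lemma~\ref{L:outside} for $\psi$ now forces $L\leq M$, and Lemma~\ref{L:inside} lets us replace $h_\psi$ by $h_\phi$ on $[-M,M]$.
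\end{proof}

\begin{example}
Take $(p,a,s)=(7,2,4)$ and $z=3$, so that $k=18$, $D=2$ and $\tau_n=4n+2$. If $r\leq2$, then $10\in C\cap I_3$, so $M=L=0$. If $r>2$, then $M=2$, $h_\phi(\pm1)=3-r$ and $h_\phi(\pm2)=9-2r$. The outermost minima are at $0$, $\pm1$ or $\pm2$ according as $r<3$, $3\leq r<6$ or $r\geq6$. These are the thresholds found in \cite[Example~5.13]{LTXZ1}.
\end{example}

\begin{definition}
Let $n_1\geq0$ and $n_2\geq n_1+2$ be integers. The open interval $(n_1,n_2)$ is a \emph{bridge} if every point $(n,F_\phi(n))$ with $n_1<n<n_2$ lies on or above the \emph{chord} from $(n_1,F_\phi(n_1))$ to $(n_2,F_\phi(n_2))$.
\end{definition}

This condition is unchanged when an affine function is subtracted from $F_\phi$, so it can be tested on $h_\phi$.

\begin{proposition}
\label{P:bridge}
Keep Notation~\ref{N:local}.
\begin{enumerate}
\item If $\nS_z$ is nonempty, it is a bridge on which $\phi\leq\phi(z)$. The slope of its chord lies in $\frac a2+\ZZ+\ZZ\gamma$, with $\gamma$ defined as in Theorem~\ref{T:main}(3).
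\item Let $J$ be a bridge that meets $\nS_z\cup\{z\}$ and on which $\phi\leq\phi(z)$. Then $J\subseteq\nS_z$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $M<q$, the only element of $C$ in $[z-M,z+M]$ is $z$. Thus $\phi\leq r$ on this interval, which contains $\nS_z$.

(1) By Corollary~\ref{C:minima}, $\nS_z$ is a bridge and its chord has slope $\lambda_\phi$. Here $M\geq L\geq1$, so Lemma~\ref{L:inside} gives
\[
\lambda_\phi=\frac{k-2}2+\sum_{j\in C\setminus\{z\}}b_j\big(\phi(j)-\psi(j)\big),
\]
where $b_j\in\ZZ$ is the slope of the affine function $n\mapsto\mu_n(j)$ on $[z-1,z+1]$. That function is non-negative. So if $b_j\neq0$, then $\mu_z(j)>0$; that is, $x_j$ is a zero of $g_z$, and hence $\phi(j)\leq\gamma$. Write $\gamma=\phi(j_0)$. Either $\phi(j)=\gamma$, or $\phi(j)=v_p(x_j-x_{j_0})$ is an integer. Finally, $\psi(j)\in\ZZ$ for $j\neq z$, and $k\equiv a\pmod2$.

(2) Write $J=(z+\alpha,z+\beta)$. Since $J$ meets $\nS_z\cup\{z\}$, we have $\alpha<L$ and $\beta>-L$. So $S=[\alpha,\beta]\cup[-M,M]$ is an interval, and $\phi(z+i)\leq r$ for every integer $i$ in its interior. By Lemma~\ref{L:outside}, $h_\phi$ strictly increases as we move outwards from $\pm M$ within $S$. Together with Corollary~\ref{C:minima}, this gives
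\[
h_\phi(\ell)\geq h_\phi(L)=h_\phi(-L)\quad\text{for }\ell\in S,\qquad\text{with strict inequality if }|\ell|>L.
\]
Suppose that $\beta>L$. Then $\alpha<L<\beta$, with $h_\phi(\alpha)\geq h_\phi(L)$ and $h_\phi(\beta)>h_\phi(L)$. The point over $z+L$ is then strictly below the chord of $J$, a contradiction. Hence $\beta\leq L$, and in the same way $\alpha\geq-L$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main} under Hypothesis~\ref{H:general}}
\label{S:general}
For (1), suppose that $\nS_y$ meets $\nS_z$, with $\phi(y)\leq\phi(z)$. By Proposition~\ref{P:bridge}(1), $\nS_y$ is a bridge on which $\phi\leq\phi(z)$. By Proposition~\ref{P:bridge}(2), it is contained in $\nS_z$.

For (2), note that a bridge contains no vertex, so no range contains a vertex. Conversely, $F_\phi(n)\geq\deg g_n\geq n(n-1)/2$, so the polygon has infinitely many vertices. An integer $n\geq0$ that is not a vertex therefore lies in the interior $J$ of an edge, and $J$ is a bridge. Choose an integer $z\in J$ with $\phi(z)$ maximal. Proposition~\ref{P:bridge}(2) gives $J\subseteq\nS_z$, which proves (2).

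As $\nS_z$ contains no vertex, we have in fact $J=\nS_z$. Thus the maximal nonempty ranges are exactly the interiors of the edges of width at least $2$, and (3) follows from Proposition~\ref{P:bridge}(1). \qed

\subsection{Proof of Theorem~\ref{T:main} at the remaining points}
\label{S:remaining}
Choose a unit $\zeta\in\CC_p$ whose residue is not in $\FF_p$. For $x\in\ZZ_p$ and an integer $R\geq1$, we have $v_p(x+p^R\zeta)=\min\{v_p(x),R\}$. Note also that for fixed $k$ the range $\nS_{w,k}$ depends only on $v_p(w-w_k)$, is non-decreasing in this number, and is constant once it is large.

Suppose first that $v_p(w_\star)<1$. For $w\in\{w_\star,p\zeta\}$ we have $v_p(w-x_j)=v_p(w)$ for all $j$, so $v_p(g_n(w))=v_p(w)\deg g_n$. By Lemma~\ref{L:second}, every $n\geq0$ is a vertex at both points. As $p\zeta$ satisfies Hypothesis~\ref{H:general}, all its ranges are empty by \S\,\ref{S:general}. Hence so are those of $w_\star$, and the theorem holds.

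Suppose now that $w_\star=x_y$ for some $y\in\ZZ$. For each integer $R\geq1$, the point $w^{(R)}=w_\star+p^R\zeta$ satisfies Hypothesis~\ref{H:general}, and
\begin{equation}
\label{E:truncate}
v_p(w^{(R)}-x_j)=\min\{v_p(w_\star-x_j),R\}\in\ZZ .
\end{equation}
We let $R\to\infty$ and make two observations.
\begin{itemize}
\item For each $k$, eventually $\nS_{w^{(R)},k}=\nS_{w_\star,k}$. Moreover, a given $n$ can lie in the range of $k$ only for the finitely many $k$ with $d_k^\ur<n$.
\item Each edge of $\NP(G(w_\star,-))$ is eventually an edge of $\NP(G(w^{(R)},-))$. Indeed, the bound $v_p(g_n(w^{(R)}))\geq n(n-1)/2$ puts all but finitely many points strictly above the line through that edge, uniformly in $R$. For each of the other $n$, the number $v_p(g_n(w^{(R)}))$ eventually equals $v_p(g_n(w_\star))$ if the latter is finite, and tends to $\infty$ otherwise.
\end{itemize}
The edges at $w_\star$ cover $[0,\infty)$, because $v_p(g_n(w_\star))$ is at least $n(n-1)/2$ and is finite for large $n$. So (1) and (2) pass from $w^{(R)}$ to $w_\star$. By (1), the ends of a maximal nonempty range lie in no range. By (2), such a range is therefore the interior of an edge, of width at least $2$. For large $R$ this is also an edge at $w^{(R)}$, so its slope lies in $\frac a2+\ZZ$ by \S\,\ref{S:general} and \eqref{E:truncate}. This proves (3). \qed

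\medskip
The integrality statement \cite[Corollary~5.24]{LTXZ1} follows as it does there.

\begin{corollary}
Let $w_\star\in p\ZZ_p$, for instance $w_\star=w_k$ with $k\in\ZZ$. A slope of $\NP(G(w_\star,-))$ either has multiplicity one and is an integer, or has even multiplicity and lies in $\frac a2+\ZZ$.
\end{corollary}

\begin{proof}
All finite $v_p(w_\star-x_j)$ are integers, so edges of width one have integral slope. By Theorem~\ref{T:main}, every other edge lies over a maximal range, which has even length, and has slope in $\frac a2+\ZZ$.
\end{proof}

\appendix

\section{Dimension formulas via Brauer characters of $\GL_2(\FF_p)$}
\label{Sec:dim}

\subsection{Setup}
Write $\sigma_{c,d}=\Sym^c\otimes\det^d$. We use two standard facts.
\begin{enumerate}
\item The Jordan--H\"older factors of $P$ are $\sigma_{a,0}$ (twice), $\sigma_{p-1-a,a}$ and $\sigma_{p-3-a,a+1}$ \cite[Lemmas~3.4 and 3.5]{BrP}.
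\item Two finite-dimensional projective $\overline\FF_p$-representations of a finite group with the same Brauer character are isomorphic \cite[\S\S\,16.1, 18.2]{Serre}.
\end{enumerate}
Let $T\subset B$ be the diagonal torus and let $T'\cong\FF_{p^2}^\times$ be a nonsplit torus of $\Gamma$. Let $\xi_1,\xi_2$ be the characters of $T$ sending $\mathrm{diag}(x,y)$ to $x^a$ and to $y^a$. Let $\xi'$ be the character $x\mapsto x^{a+1-p}$ of $T'$.

\begin{lemma}
\label{L:P}
We have $P\oplus\Ind_{T'}^\Gamma\xi'\cong\Ind_T^\Gamma\xi_1$ and $P|_B\cong\Ind_T^B\xi_1\oplus\Ind_T^B\xi_2$.
\end{lemma}

\begin{proof}
All these modules are projective, since $T$ and $T'$ have order prime to $p$. So it suffices to compare Brauer characters. We identify eigenvalues with their Teichm\"uller lifts. By fact (1), the Brauer character of $P$ is $2px^a$ at a scalar $x$. At an element with eigenvalues $x\neq y$, it is
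\[
\frac{2(x^{a+1}-y^{a+1})+(x^py^a-x^ay^p)+(x^{p-1}y^{a+1}-x^{a+1}y^{p-1})}{x-y}.
\]
This equals $x^a+y^a$ when $(x^p,y^p)=(x,y)$, and $-\xi'(x)-\xi'(y)$ when $(x^p,y^p)=(y,x)$. On these three kinds of elements, $\Ind_T^\Gamma\xi_1$ takes the values $p(p+1)x^a$, $x^a+y^a$, $0$, and $\Ind_{T'}^\Gamma\xi'$ takes the values $p(p-1)x^a$, $0$, $\xi'(x)+\xi'(y)$. This gives the first isomorphism. For the second, every $p$-regular class of $B$ meets $T$, and the character of $\Ind_T^B\xi_i$ is $p\xi_i$ on scalars and $\xi_i$ on the rest of $T$.
\end{proof}

\subsection{Proof of Proposition~\ref{P:dim}}
Let $k=k(j)$, and let $N_1,N_2,N'$ be the multiplicities of $\xi_1,\xi_2,\xi'$ in $V_k$. Lemma~\ref{L:P} and Frobenius reciprocity give
\[
d_k^\Iw=N_1+N_2,\qquad d_k^\ur=N_1-N'.
\]
The characters of either torus on $V_k$ are $x^{k-2-i-s}y^{i-s}$ for $0\leq i\leq k-2$, where $y=x^p$ in the case of $T'$.

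On $T$, we obtain $\xi_1$ when $i\equiv s$ and $\xi_2$ when $i\equiv s'$ modulo $p-1$. Since $k-2=s+s'+(p-1)(j-1)$, this gives $N_1=N_2=j$. Hence $d_k^\Iw=2j$.

Write $k-2=a+2s+(p-1)c$, so that $c=j-1$ if $a+s<p-1$, and $c=j-2$ otherwise. On $T'$, the $i$th character is $x^{a+(p-1)(c+i-s)}$, which equals $\xi'$ exactly when $i\equiv s-1-c\pmod{p+1}$. Therefore
\[
N'=\Big\lfloor\frac{a+s+1+pc}{p+1}\Big\rfloor-\Big\lfloor\frac{c-s}{p+1}\Big\rfloor
=c-1-\Big\lfloor\frac{c-a-s-2}{p+1}\Big\rfloor-\Big\lfloor\frac{c-s}{p+1}\Big\rfloor .
\]
Substituting the value of $c$, we find in both cases that
\[
d_k^\ur=j-N'=\Big\lfloor\frac{j-\tau_0}{p+1}\Big\rfloor+\Big\lfloor\frac{j-\tau_1}{p+1}\Big\rfloor+2 .
\]
As a function of $j$, the last expression vanishes on $I_0$ and jumps by $1$ exactly at the $\tau_n$. So it equals $u(j)$. \qed

\begin{thebibliography}{LTXZ2}

\bibitem[BP1]{BP1}
J.~Bergdall and R.~Pollack, \emph{Slopes of modular forms and the ghost conjecture}, arXiv:1611.03804.

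\bibitem[BP2]{BP2}
J.~Bergdall and R.~Pollack, \emph{Slopes of modular forms and the ghost conjecture, II}, arXiv:1710.01572.

\bibitem[BP3]{BP3}
J.~Bergdall and R.~Pollack, \emph{On the variation of slopes over moduli stacks of Galois representations}, arXiv:2609.12281.

\bibitem[BrP]{BrP}
C.~Breuil and V.~Pa\v sk\=unas, \emph{Towards a modulo $p$ Langlands correspondence for $\GL_2$}, Mem. Amer. Math. Soc. \textbf{216} (2012).

\bibitem[H]{Hur}
E.~Hur, \emph{Slopes of modular forms and the Ghost conjecture}, arXiv:2508.02761.

\bibitem[LTXZ1]{LTXZ1}
R.~Liu, N.~X.~Truong, L.~Xiao and B.~Zhao, \emph{A local analogue of the ghost conjecture of Bergdall--Pollack}, arXiv:2206.15372.

\bibitem[LTXZ2]{LTXZ2}
R.~Liu, N.~X.~Truong, L.~Xiao and B.~Zhao, \emph{Slopes of modular forms and geometry of eigencurves}, arXiv:2302.07697.

\bibitem[R]{Ren}
R.~Ren, \emph{The slope-invariant of local ghost series under direct sum}, arXiv:2207.12145.

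\bibitem[S]{Serre}
J.-P.~Serre, \emph{Linear representations of finite groups}, Graduate Texts in Mathematics \textbf{42}, Springer, 1977.

\bibitem[W]{Wang}
L.~Wang, \emph{The local and global ghost theorems in the non-generic case}, arXiv:2609.16714; first version titled \emph{The local ghost theorem in the tr\`es ramifi\'ee case}.

\end{thebibliography}

\end{document}
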